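\documentclass[prd,twocolumn,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gwb}{\textsc{gwbench}}

\begin{document}

\title{The lifted Fisher matrix: gravitational-wave benchmarking with uniform
error guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a replacement for the Fisher information formalism in
gravitational-wave benchmarking that remains valid when the Fisher matrix is
singular or the posterior is multimodal. For non-precessing inspirals with
tides, higher harmonics, and Earth's rotation, we show that each detector
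response factors through a larger, \emph{lifted} model which is identifiable
and has a non-singular Fisher matrix. One such matrix per detector reproduces
the full posterior to total variation distance $O(\rho^{-1})$, up to
logarithms, where $\rho$ is the smallest single-detector signal-to-noise ratio.
The $n$-th order version reaches $O(\rho^{-n})$. The constants are uniform over
sky positions, orientations, and network geometries. For zero-noise forecasts
and general waveforms we also derive global upper and lower bounds on the
likelihood, which give an error certificate of order $\rho^{-2}$ with explicit
constants. In contrast, we prove that for a triangular detector the error of
the prior-informed Fisher analysis, and of every order of the derivative
approximation DALI, tends to the largest possible value as the signal becomes
louder. All results are analytic.
\end{abstract}

\maketitle

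\section{Introduction and motivation}\label{sec:intro}

The Einstein Telescope and Cosmic Explorer are expected to record gravitational
waves (GWs) from far more binaries than can be simulated with full Bayesian
inference for every design under discussion. Design studies therefore still
rest on the Fisher information formalism (FIF) \cite{CF94,ETreport}.
Borhanian's package \gwb{} \cite{gwbench} made the FIF available for general
detector networks on the rotating Earth, and was followed by \textsc{GWFish}
\cite{GWFish} and \textsc{GWFAST} \cite{GWFAST}.

The usual justification of the FIF is a large signal-to-noise ratio (SNR), but
this is not sufficient \cite{Vallisneri}. The Fisher information matrix (FIM)
is singular for face-on binaries and for networks that do not resolve all
extrinsic parameters, however loud the signal. \gwb{} discards matrices with
condition number above $10^{15}$. Even a well-conditioned FIM describes only
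one mode of the posterior.

Several remedies have been developed since. The Gaussian likelihood can be
sampled with exact priors, which repairs many error estimates but not
multimodality \cite{Dupletsa}. Distance and inclination can be treated exactly
while the FIF is kept for the other parameters \cite{Mancarella}. The
derivative approximation for likelihoods (DALI) adds higher waveform
derivatives \cite{Sellentin,Wang,GWDALI,SouzaQuartin}, although its third order
can be worse than its second \cite{Barbosa}. The accuracy of these methods has
been assessed by comparison with sampled posteriors; to our knowledge none has
a proven error bound. Finite-sample bounds from statistics, such as
\cite{Spokoiny}, concern posteriors that are close to a single Gaussian.
Heterodyned likelihoods \cite{Cornish,Sengupta} do not assume Gaussianity, but
require a waveform and a frequency sum at every trial point.

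In this work we expand each detector response in variables in which it has no
degeneracy, and keep the map from source parameters to these variables exact.
The variables have precedents. Linear amplitude parameters and the five
sidereal harmonics go back to \cite{CF94,JKS}, and were recently applied to
long inspirals in \cite{Sengupta}. Phase coefficients serve as flat coordinates
for template banks \cite{Tanaka,Brown}. Per-detector amplitudes, phases, and
arrival times underlie \cite{Singer} and \cite{Roulet}, which is the closest
work in spirit. Our contributions are the proof that the combined variables
remove \emph{every} degeneracy, with Earth's rotation and higher harmonics
included, and the global error bounds for the posterior.

Section~\ref{sec:concepts} fixes the signal model. Section~\ref{sec:lift}
describes the method and states the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:valid} proves it, derives an explicit certificate
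(Theorem~\ref{thm:cert}), and shows that the FIF and DALI admit no such
guarantee (Theorem~\ref{thm:nogo}). Section~\ref{sec:apps} gives two
applications and Section~\ref{sec:summary} concludes.

\section{Concepts for benchmarking with guarantees}\label{sec:concepts}

\paragraph*{Scalar product and posterior:}

The detectors $k=1,\dots,N_d$ have independent, stationary Gaussian noises
$N_k$. Their power spectral densities (PSDs) $S_k$ are bounded above and away
from zero on a fixed band $0<f_{\rm lo}\le f\le f_{\rm hi}$. We set
\begin{equation}
\langle H,G\rangle=4\,{\rm Re}\int_{f_{\rm lo}}^{f_{\rm hi}}
\frac{HG^*}{S_k}\,\md f ,
\end{equation}
and sum over $k$ for network quantities. For an injection $\Theta_0$ and
detector responses $H_k(\Theta)$, let
\begin{gather}
\Delta H=H(\Theta)-H(\Theta_0),\qquad \chi=\|\Delta H\|,\nonumber\\
\rho_k=\|H_k(\Theta_0)\|,\qquad \rho=\min_k\rho_k>0 .
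\end{gather}
For a normalized prior $\pi$ the exact posterior is
\begin{equation}
p\propto\pi\,\E^{\ell},\qquad
\ell=\langle N,\Delta H\rangle-\tfrac12\chi^2 .
\end{equation}
A \emph{zero-noise} forecast sets $N=0$.

\paragraph*{Error measure:}

We use the total variation distance $\TV(p,q)=\sup_E|p(E)-q(E)|\le1$. It bounds
the error in the probability of every credible interval, sky region, and mode
at once. The prior enters our main bound through
\begin{equation}
\Lambda=-\ln\pi(\chi\le1).
\end{equation}
If small balls around $\Theta_0$ have prior mass at least a fixed power of
their radius, then $\Lambda=O(\ln\rho)$ as the noise is scaled down, since the
set $\{\chi\le1\}$ contains a ball of radius proportional to $1/\rho$.

\paragraph*{Inspiral phase:}

In geometric units, and without its constant term, the post-Newtonian (PN)
phase is
\begin{equation}
\Psi(f)=\sum_a b_a\varphi_a(f),\qquad \varphi_a=f^{p_a}(\ln f)^{l_a}.
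\label{eq:phase}
\end{equation}
The finitely many $\varphi_a$ are distinct and non-constant, with integers
$l_a\ge0$. We take $\varphi_1=f^{-5/3}$ and $\varphi_2=f$, and require
$p_a>-5/3$ for $a\ge2$. Thus $b_1=\frac{3}{128}(\pi\mathcal M)^{-5/3}$ for
chirp mass $\mathcal M$, and $b_2=2\pi t_c$. The other $b_a$ may be arbitrary
functions of the source parameters.

\paragraph*{Detector response:}

We allow any set of harmonics $m\in\{1,2,3,4\}$ containing $m=2$, each with its
leading-order amplitude. With $x_m=(2f/m)^{-8/3}$, harmonic $m$ passes
frequency $f$ at the leading-order time $t_m=t_c-5b_1x_m/(6\pi)$, as in
\cite{ZhaoWen}. The response is
\begin{align}
H_k={}&\sum_m f^{-7/6+|m-2|/3}\,\mathcal F_{km}(t_m)\nonumber\\
&\times\exp\Big[\I\tfrac m2\Psi\big(\tfrac{2f}{m}\big)
+2\pi\I f\,\hat r\cdot d_k(t_m)\Big],\label{eq:response}\\
\mathcal F_{km}={}&A_m^+F_{k+}+\I A_m^\times F_{k\times}.\nonumber
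\end{align}
Here $\hat r$ points to the source, $d_k(t)$ is the geocentric detector
position, and $F_{k+}(t)$, $F_{k\times}(t)$ are the long-wavelength antenna
patterns. Earth rotates uniformly at angular velocity $\Omega$. For $m=2$ alone
this is the TaylorF2 model, with or without tides, used in \cite{gwbench}.

The constants $A_m^{+,\times}$ contain the distance $D_L$, inclination $\iota$,
and phase $\phi_c$. One has
$(A_2^+,A_2^\times)\propto(\frac{1+\cos^2\iota}{2},\cos\iota)$, and every
$A_m^\times$ carries a factor $\cos\iota$. On a bounded mass range we therefore
have $|A_m^{+}|\le C|A_2^{+}|$ and $|A_m^{\times}|\le C|A_2^{\times}|$, so that
\begin{equation}
|\mathcal F_{km}(t)|\le C\,|\mathcal F_{k2}(t)|\quad\text{for all }t.
\label{eq:dominance}
\end{equation}
Throughout, $C$ denotes a positive constant that may change from line to line.

\section{Benchmarking with the lifted Fisher matrix}\label{sec:lift}

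\subsection{The lifted model}

The antenna patterns are trigonometric polynomials of degree two in $\Omega t$
\cite{JKS}, and $\hat r\cdot d_k$ is one of degree one. Moreover,
$\Omega t_m=\Omega t_c-\nu x_m$ with $\nu=5\Omega b_1/(6\pi)$. Hence
\eqref{eq:response} is exactly of the form
\begin{align}
\cH(c,y)&=\sum_m f^{-7/6+|m-2|/3}P_m\,\E^{\I(\Phi_m-\bar\Phi_m)},
\label{eq:lift}\\
P_m&=\sum_{j=-2}^{2}c_{mj}\,\E^{\I j\nu x_m},\nonumber\\
\Phi_m&=\tfrac m2\sum_a b_a\varphi_a\big(\tfrac{2f}{m}\big)
+f\,{\rm Re}\big(w\,\E^{\I\nu x_m}\big),\nonumber
\end{align}
with $y=(b,w)$ and complex $c_{mj}$ and $w$. The constant part of the detector
delay is absorbed in $b_2$. The number $\bar\Phi_m(y)$ is the mean of $\Phi_m$
with weight $f^{-7/3}/S_k$; subtracting it only redefines the phase of
$c_{mj}$. If rotation is ignored, we drop $w$ and all $j\neq0$.

We now regard $\xi=(c,y)$ as a vector of independent real variables. Each
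detector has its own explicit map $\xi_k(\Theta)$, with
$H_k(\Theta)=\cH(\xi_k(\Theta))$. We assume that $y$ stays in a compact box $K$
on which $b_1>0$. This holds for compact ranges of the intrinsic parameters and
$t_c$, wherever on Earth the detectors are. Averaging the square of
\eqref{eq:dominance} over a day shows that physical amplitudes lie in a cone,
\begin{equation}
|c|\le C_0|c_2|,\qquad c_2=(c_{2j})_j .\label{eq:cone}
\end{equation}

\begin{lemma}\label{lem:embed}
Let $\xi=(c,y)$ with $c_2\ne0$ and $y\in K$. If $\cH(\tilde\xi)=\cH(\xi)$ and
$\tilde y\in K$, then $\tilde\xi=\xi$. Further, the derivative of $\cH$ at
$\xi$ is injective.
\end{lemma}

The proof is given in Appendix~\ref{app:embed}. The lemma says that all
degeneracies, continuous or discrete, reside in the maps $\xi_k(\Theta)$, which
we do not approximate.

\subsection{Basic application}

For a given injection, compute the \emph{lifted Fisher matrices}
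\begin{equation}
(G_k)_{ij}=\langle\partial_{\xi_i}\cH,\partial_{\xi_j}\cH\rangle
\big|_{\xi_k(\Theta_0)} .
\end{equation}
They are positive definite by Lemma~\ref{lem:embed}. They need not be well
conditioned, but they are never inverted. With
$\Delta\xi_k=\xi_k(\Theta)-\xi_k(\Theta_0)$, the benchmark posterior is
$p_1\propto\pi\,\E^{\ell_1}$, where
\begin{equation}
\ell_1=\sum_k\Big(\zeta_k\cdot\Delta\xi_k
-\tfrac12\Delta\xi_k^{T}G_k\,\Delta\xi_k\Big).\label{eq:l1}
\end{equation}
The vector $\zeta_k=\langle N_k,\partial_\xi\cH\rangle$ is either set to zero
or drawn from a centered normal distribution with covariance $G_k$.
Linearizing $\Delta\xi_k$ in $\Theta-\Theta_0$ would give back the FIF.

As in \cite{Dupletsa,SouzaQuartin}, error estimates follow by sampling $p_1$,
and no frequency integral is needed after the setup. The 3.5PN phase with 5PN
and 6PN tidal terms has 11 basis functions. For $m=2$ with rotation, $G_k$ thus
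has dimension $11+2+10=23$ and requires 276 scalar products. Second-order DALI
in 12 source parameters requires 4095.

\subsection{Higher orders and main result}

Let $T_{n,k}$ be the Taylor polynomial of degree $n$ of
$\cH(\xi)-\cH(\xi_k(\Theta_0))$ about $\xi_k(\Theta_0)$, evaluated at
$\xi_k(\Theta)$. To exclude spurious zeros we define
\begin{equation}
V_k=\begin{cases}
T_{n,k}&\text{if }\|T_{n,k}-T_{1,k}\|\le\frac12\|T_{1,k}\|,\\
T_{1,k}&\text{otherwise,}
\end{cases}\label{eq:V}
\end{equation}
and set $\ell_n=\langle N,V\rangle-\frac12\|V\|^2$ and
$p_n\propto\pi\,\E^{\ell_n}$. This needs only the Gram matrix of the
derivatives of $\cH$ up to order $n$. For $n=1$ it is \eqref{eq:l1}.

\begin{theorem}\label{thm:main}
For the model \eqref{eq:response} and each $n\ge1$ there is a constant $C$ such
that, for every injection and every prior,
\begin{equation}
\TV(p,p_n)\le C\,\frac{(1+\Lambda)^{1+n/2}}{\rho^{\,n}} .\label{eq:main}
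\end{equation}
This holds at zero noise and also in expectation over the noise. The constant
depends only on $n$, $N_d$, $K$, $C_0$, $\Omega$, the phase basis, the
harmonics, the band, and the shapes of the PSDs.
\end{theorem}

In particular, $C$ does not depend on the source's distance, sky position, or
orientation, on the sites and orientations of the detectors, on the
normalization of the PSDs, or on the prior. Nothing is assumed about the rank
of the FIM or the number of modes. A weak detector can be removed from the
minimum defining $\rho$ by keeping it exact, $V_k=\Delta H_k$; the proof is
unchanged.

\section{Validating the lifted formalism}\label{sec:valid}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph*{One detector:}

We drop the index $k$ and write $a\asymp b$ for $b/C\le a\le Cb$. The lifted
model is linear in the amplitudes, $\cH=M(y)c$, with $M$ smooth. A rescaling of
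the PSD can thus be absorbed in $c$. By Lemma~\ref{lem:embed}, $M(y)$ is
injective, so $\|M(y)c\|\asymp|c|$ on the compact set $K$. Let $(c^0,y^0)$ be
the injection and put
\begin{equation}
u=|\Delta c|/|c^0|+|\Delta y| .
\end{equation}
The polynomial $T_n$ arises by expanding $[M(y)-M(y^0)]c^0$ to order $n$ and
$M(y)\Delta c$ to order $n-1$ in $\Delta y$. Since $K$ is convex and bounded,
Taylor's theorem gives, for all $u$,
\begin{equation}
\|\Delta H\|,\ \|T_n\|\le C\rho u,\quad
\|\Delta H-T_n\|\le C\rho u^{n+1}.\label{eq:upper}
\end{equation}
We claim that also
\begin{equation}
\|T_1\|\ge\rho u/C,\qquad\|\Delta H\|\ge\rho u/C.\label{eq:lower}
\end{equation}
By linearity we may take $|c^0|=1$. By \eqref{eq:cone} the injections then lie
in a compact set on which $c_2^0\neq0$. The derivative of $\cH$ is injective on
this set, which gives the first bound. For the second we distinguish three
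ranges. For $u\le u_1$ with $u_1$ small, it follows from the first bound and
\eqref{eq:upper} with $n=1$. For $u\ge u_2$ with $u_2$ large, it follows from
$\|\Delta H\|\ge|c|/C-C$, because $\Delta y$ is bounded. The pairs
$(\xi,\xi^0)$ with $u_1\le u\le u_2$ form a compact set, on which
$\|\Delta H\|$ is continuous and, by Lemma~\ref{lem:embed}, positive. This
proves \eqref{eq:lower}.

Consequently $\chi\asymp\rho u\asymp\|T_1\|\asymp\|V\|$. In the second case of
\eqref{eq:V} we have $u\le C(u^2+u^{n+1})$, hence $u\ge1/C$ and
$\|\Delta H-T_1\|\le C\rho u^2\le C\rho u^{n+1}$. In both cases, therefore,
\begin{equation}
\|V\|\asymp\chi,\qquad\|\Delta H-V\|\le C\chi^{n+1}/\rho^n.\label{eq:det}
\end{equation}

\paragraph*{Noise:}

Let $R$ be one plus the supremum over $K$ of the derivatives up to order $n+1$
of the Gaussian fields $y\mapsto\langle N_k,M(y)e\rangle$. Here $k$ runs over
the detectors and $e$ over a real basis of the amplitude space. Each derivative
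of these fields has bounded variance. By the Sobolev inequality on $K$, all
moments of $R$ are thus finite. At zero noise $R=1$. The same Taylor estimates,
applied to these scalar fields, give
\begin{gather}
|\langle N,\Delta H\rangle|,\ |\langle N,V\rangle|\le CR\chi,\nonumber\\
|\langle N,\Delta H-V\rangle|\le CR\chi^{n+1}/\rho^n.\label{eq:noise}
\end{gather}
Summing over detectors, \eqref{eq:det} and \eqref{eq:noise} hold for the
network with $\rho=\min_k\rho_k$.

\paragraph*{From likelihoods to posteriors:}

For $0\le t\le1$ let $\ell^t=(1-t)\ell+t\ell_n$ and
$p^t\propto\pi\,\E^{\ell^t}$. The estimates above imply
\begin{gather}
-CR\chi-C\chi^2\le\ell^t\le CR^2-\chi^2/C,\\
|\ell_n-\ell|\le C(R+\chi)\chi^{n+1}/\rho^n .
\end{gather}
Integration over $\{\chi\le1\}$ shows that the normalization of $p^t$ is at
least $\E^{-\Lambda-CR}$. Hence
\begin{equation}
p^t(\chi^2>h)\le\exp(\Lambda+CR^2-h/C),
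\end{equation}
and $\int\chi^j\,\md p^t\le C(\Lambda+R^2)^{j/2}$ for $j\le n+2$. For any set
$E$, the derivative of $p^t(E)$ in $t$ is the covariance of the indicator of
$E$ with $\ell_n-\ell$. Its modulus is at most $\int|\ell_n-\ell|\,\md p^t$.
Integrating over $t$ yields
\begin{equation}
\TV(p,p_n)\le C(\Lambda+R^2)^{1+n/2}/\rho^n .
\end{equation}
Setting $R=1$, or averaging over the noise, proves \eqref{eq:main}.
\hfill$\square$

\subsection{An explicit certificate}\label{sec:cert}

The constant in Theorem~\ref{thm:main} comes from compactness. At zero noise we
can give explicit constants for a related approximation, and the model
\eqref{eq:response} is no longer needed. We only assume that the injected
responses, and the trial responses for $\pi$-almost all $\Theta$, are Lipschitz
in $f$ and have no zero in the band.

For one detector write $H=H_k(\Theta)$, $H_0=H_k(\Theta_0)$, and
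$HH_0^*=|H||H_0|\E^{\I X}$ with $X(f)$ continuous. Define
\begin{gather}
\cA=\big\||H|-|H_0|\big\|^2,\qquad \cB=\langle|H|,|H_0|\rangle,\nonumber\\
\varpi=4|H||H_0|/(\cB S_k),
\end{gather}
and let $\av$ be the average over frequency with the normalized weight
$\varpi$. Then
\begin{equation}
\|H-H_0\|^2=\cA+\cB\cD,\qquad\cD=2\,\av(1-\cos X).
\end{equation}
Choose the branch of $X$ with $\bar X=\av X\in(-\pi,\pi]$. Put $Y=X-\bar X$,
$s^2=\av Y^2$, $v=\av X^2=\bar X^2+s^2$, and
\begin{equation}
\tau(f)=\frac{Y'(f)}{\varpi(f)}\int_f^{f_{\rm hi}}Y\varpi\,\md f',\qquad
\kappa=\frac{\av\tau^2}{s^4},
\end{equation}
with $\kappa=1$ if $s=0$. The number $\kappa$ depends on the shape of the
dephasing but not on its size. Finally, let
\begin{gather}
\sigma=\frac{s^2}{1+\kappa s^2},\quad
\omega=\max\Big\{2\sin\frac{|\bar X|}{2}-\frac{s^2}{2},\,0\Big\},\nonumber\\
\cD_-=\max\big\{v-\tfrac1{12}\av X^4,\ \sigma+\omega^2\big\},\\
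Q=\sum_k(\cA+\cB v)_k,\qquad L=\sum_k(\cA+\cB\cD_-)_k .
\end{gather}
We write $Z_Q=\int\E^{-Q/2}\md\pi$, likewise $Z_L$, and $\Lambda_Q=-\ln Z_Q$.

\begin{theorem}\label{thm:cert}
We have $L\le\chi^2\le Q$. At zero noise, the distribution
$p_Q\propto\pi\,\E^{-Q/2}$ satisfies $p\ge(Z_Q/Z_L)\,p_Q$ and
\begin{align}
\TV(p,p_Q)&\le1-Z_Q/Z_L\label{eq:cert1}\\
&\le32\big[(1+\Lambda_Q)^2+1\big]\max_k\frac{\kappa_k^*}{\rho_k^2},
\label{eq:cert2}
\end{align}
where $\kappa^*_k$ is the essential supremum of $\kappa$ over the prior for
detector $k$.
\end{theorem}

\begin{proof}
Integration by parts gives
\begin{equation}
\av[Y\phi(Y)]=\av[\tau\phi'(Y)]\label{eq:stein}
\end{equation}
for smooth $\phi$; the boundary terms vanish since $\av Y=0$. This is a
standard identity in Stein's method \cite{Stein,Chatterjee}. The choice
$\phi=Y$ gives $\av\tau=s^2$, so $\kappa\ge1$. The choice $\phi=Y^3$ and the
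Cauchy--Schwarz inequality give $\av Y^4\le9\kappa s^4$. Therefore
\begin{equation}
\av X^4\le\big(|\bar X|+(9\kappa)^{1/4}s\big)^4\le16\kappa v^2.
\label{eq:fourth}
\end{equation}
The choice $\phi=\E^{\I Y}$ shows that the unit vector $\E^{\I Y}$ is
orthogonal to $Y+\I\tau$ in $L^2(\varpi)$. With $\mu=\av\,\E^{\I Y}$, Bessel's
inequality for the constant function $1$ gives
\begin{equation}
1-|\mu|^2\ge\frac{|\av(Y+\I\tau)|^2}{\av|Y+\I\tau|^2}=\sigma ,
\label{eq:bessel}
\end{equation}
and the conclusion is trivial if $s=0$. This bound holds for dephasings of any
size, so it controls all secondary maxima of the match.

Now $\cD=1-|\mu|^2+|1-\E^{\I\bar X}\mu|^2$ and $|1-\mu|\le s^2/2$, whence
$\cD\ge\sigma+\omega^2$. Together with $X^2-X^4/12\le2(1-\cos X)\le X^2$ this
gives $\cD_-\le\cD\le v$, that is, $L\le\chi^2\le Q$. The inequality
$p\ge(Z_Q/Z_L)p_Q$ and \eqref{eq:cert1} follow.

Next we show that
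\begin{equation}
v-\cD_-\le4\kappa v\cD_- .\label{eq:gap}
\end{equation}
This is clear if $\cD_-\ge1/(4\kappa)$. Otherwise $\kappa\sigma<1/4$, so that
$s^2\le4\sigma/3$ and
\begin{equation}
2\sin\frac{|\bar X|}2\le\omega+\frac{\sqrt\sigma}3
\le\sqrt{\frac{10\cD_-}{9}}<1 .
\end{equation}
In this range $|\bar X|\le(2\pi/3)\sin(|\bar X|/2)$. Hence
$v\le(10\pi^2/81+4/3)\cD_-\le3\cD_-$. By \eqref{eq:fourth},
$v-\cD_-\le\frac43\kappa v^2\le4\kappa v\cD_-$.

If $\cB\ge\rho_k^2/2$, then \eqref{eq:gap} gives
$Q_k-L_k\le8\kappa Q_kL_k/\rho_k^2$ for the $k$-th summands. If
$\cB<\rho_k^2/2$, then $\rho_k^2-\cB\le\rho_k\sqrt{\cA}$ gives
$L_k\ge\cA\ge\rho_k^2/4$, and the same inequality is trivial. Summation yields
\begin{equation}
Q-L\le\epsilon\,QL,\qquad\epsilon=8\max_k\kappa_k^*/\rho_k^2 .
\end{equation}
We may assume $\epsilon\le1/4$, as \eqref{eq:cert2} exceeds one otherwise.
Where $\epsilon L\le1/2$ we have $Q\le2L$, and elsewhere $\epsilon L^2\ge1$. In
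both cases $1-\E^{-(Q-L)/2}\le\epsilon L^2$. Average this over
$p_L\propto\pi\,\E^{-L/2}$. The left side becomes $1-Z_Q/Z_L$. Since
$p_L(L>h)\le\min\{1,\E^{\Lambda_Q-h/2}\}$, the mean of $L^2$ is at most
$4[(1+\Lambda_Q)^2+1]$. This proves \eqref{eq:cert2}.
\end{proof}

The bound \eqref{eq:cert2} displays the rate, but it uses the worst dephasing
allowed by the prior and is informative only for very loud signals. The
quantity to evaluate in practice is \eqref{eq:cert1}. For example, any 90\%
region of $p_Q$ has exact posterior probability at least $0.9\,Z_Q/Z_L$. In
general $Q$ and $L$ require frequency integrals at each $\Theta$.
Section~\ref{sec:tf2} gives a case in which they do not.

\subsection{Comparison with the FIF and DALI}

DALI of order $n$ uses $q_n\propto\pi\exp(-\frac12\|\tilde T_n\|^2)$, where
$\tilde T_n$ is the Taylor polynomial of degree $n$ of $\Delta H$ in the
\emph{source} parameters \cite{SouzaQuartin}. The case $n=1$ is the FIF with
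exact priors \cite{Dupletsa}. One example suffices to show that no $q_n$ obeys
a bound like \eqref{eq:main}.

Consider a triangle of three identical, co-located detectors, the harmonic
$m=2$, no rotation, and zero noise. Let the intrinsic parameters and the
arrival time at the site be known. The unknowns are $D_L$, $\iota$, $\phi_c$,
the polarization angle $\psi$, and the zenith angle $\vartheta$ and azimuth
$\lambda$ of the source. Each of $D_L$, $\iota$, and $\vartheta$ may be
reparametrized analytically, for instance as $1/D_L$ or $\cos\iota$.

\begin{theorem}\label{thm:nogo}
Let the prior on these six parameters have a density. For $\pi$-almost every
injection and every $n\ge1$, $\TV(p,q_n)\to1$ as the PSD is scaled to zero.
\end{theorem}

The proof is given in Appendix~\ref{app:nogo}. The exact posterior concentrates
on a surface that winds periodically through the angles, and no Taylor
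polynomial vanishes on an open piece of it. In the same example only $c$ varies
in the lifted model, so $p_1=p$ at every SNR.

\section{Example applications}\label{sec:apps}

\subsection{Certified forecasts from one matrix per noise curve}\label{sec:tf2}

Take TaylorF2, with or without tides, and ignore rotation. The weight
$\varpi\propto f^{-7/3}/S_k$ is then independent of the source. Let
$z_k(\Theta)$ be the amplitude $c_{20}$ in \eqref{eq:lift}, normalized so that
$|z_k|$ is the SNR, and let $z_k^0=z_k(\Theta_0)$. We obtain
\begin{align}
Q=\sum_k\Big\{&(|z_k|-\rho_k)^2\nonumber\\
&+\rho_k|z_k|\Big[\arg^2\frac{z_k}{z_k^0}
+\Delta b_k^Tg_k\,\Delta b_k\Big]\Big\}.\label{eq:closed}
\end{align}
Here $g_k$ is the covariance matrix of the $\varphi_a$ under $\varpi$, familiar
from template placement \cite{Tanaka,Brown}. It is computed once per PSD and
band, and serves all sources and networks. The quantities $\av X^4$ and
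$\av\tau^2$ in $L$ are quartic polynomials in $(\bar X,\Delta b_k)$ whose
coefficients are likewise independent of the source.

To bound $\kappa$, let $W(f)=\int_{f_{\rm lo}}^f\varpi\,\md f'$. The integral
in $\tau$ is the covariance of $Y$ with an indicator function, so its square is
at most $s^2W(1-W)$. Thus $\kappa_k^*$ is at most the largest eigenvalue of
$g_k^{-1}J_k$, where
\begin{equation}
(J_k)_{ab}=\int_{f_{\rm lo}}^{f_{\rm hi}}
\varphi_a'\varphi_b'\,\frac{W(1-W)}{\varpi}\,\md f .
\end{equation}
By Theorem~\ref{thm:cert}, the closed form \eqref{eq:closed} gives the entire
posterior with error $O(\rho^{-2}\ln^2\rho)$. It needs no waveform derivatives,
and its constant is set by one eigenvalue per noise curve.

\subsection{Standard sirens and multiparameter tests}

The two applications described in \cite{gwbench}, siren cosmology and
multiparameter tests of general relativity, both involve strong degeneracies.
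For a face-on siren, $\psi$ and $\phi_c$ are degenerate and the FIM cannot be
inverted. Theorem~\ref{thm:main} controls the distance posterior of such an
inspiral with the same constant as at any other inclination. Since the prior is
arbitrary, it may fix the sky position to that of a counterpart, or be
supported on a discrete galaxy catalog.

Deviation parameters at positive PN orders enter only through the $b_a$, after
adding any missing basis functions to \eqref{eq:phase}. One set of matrices
$G_k$ therefore covers every choice of such parameters within bounded ranges.
Theorem~\ref{thm:main} holds even if all of them are varied together with the
masses and spins, in which case the FIM is exactly singular.

\section{Summary}\label{sec:summary}

We have shown that the inspiral signals used for network benchmarking factor
through a model without degeneracies. Its Fisher matrix yields the full
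posterior, with all modes and degenerate directions, up to an error that
decreases with the SNR uniformly over sources and network geometries. Each
further order gains one power of the SNR, up to logarithms. The prior-informed
FIF and DALI do not have this property at any order. At zero noise, the
envelopes $L\le\chi^2\le Q$ add an explicit certificate for general waveforms.

The results have limits. Theorem~\ref{thm:main} does not cover precession,
merger and ringdown, or finite arm lengths, and its constant is not explicit
and may be large. Theorem~\ref{thm:cert} allows these effects, but we have
bounded $\kappa_k^*$ only in the setting of Section~\ref{sec:tf2}. Both rates
are governed by the weakest detector that is approximated. We have carried out
no numerical tests, so the size of the errors and the sampling cost for
realistic catalogs remain to be measured.

\appendix

\section{The lifted model has no degeneracies}\label{app:embed}

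We prove Lemma~\ref{lem:embed}. The factors $\E^{-\I\bar\Phi_m}$ are removed by
a smooth, invertible change of $c$, so we omit them. Put $x=f^{-8/3}$. All
functions below are real-analytic, and an identity on the band extends to all
$x>0$. We treat $\Omega>0$; without rotation the oscillating terms are simply
absent.

Let $\mathcal R$ be the ring of finite complex combinations of the monomials
$x^p(\ln x)^l\E^{\I\omega x}$, with real $p,\omega$ and integer $l\ge0$. These
monomials are linearly independent. Indeed, dividing a relation by its fastest
growing factor $x^p(\ln x)^l$ shows that a trigonometric sum tends to zero as
$x\to\infty$. The coefficients of that sum are long-range averages and so
vanish. The ring is closed under differentiation and has no zero divisors. Let
$\mathcal K$ be its field of fractions.

Both $P_m$ and $\Phi_m$ lie in $\mathcal R$. The leading non-oscillating term
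of $\Phi_m$ is $\beta_mx^{5/8}$ with $\beta_m=(m/2)^{8/3}b_1$, and
$\Phi_m'\to0$ as $x\to\infty$.

\paragraph*{Step 1:}

Suppose $A\E^{\I X}=B$ with non-zero $A,B\in\mathcal R$ and real
$X\in\mathcal R$. Then
\begin{equation}
AB'-A'B=\I X'AB .
\end{equation}
Let $A_*\E^{\I\omega_Ax}$ and $B_*\E^{\I\omega_Bx}$ be the parts of $A$ and $B$
with the largest $\omega$. If $X'$ had an oscillating term, it would have one
with $\omega>0$, because it is real. The right side would then contain a
frequency above $\omega_A+\omega_B$, while the left side does not. So $X'$ has
no oscillating term, and comparing the parts of frequency $\omega_A+\omega_B$
gives
\begin{equation}
\I X'=\I(\omega_B-\omega_A)+B_*'/B_*-A_*'/A_* .
\end{equation}
Thus $X'={\rm const}+O(1/x)$, and $X'$ is constant if $A$ and $B$ are
trigonometric sums.

Apply this to the difference $X=\Phi_m-\tilde\Phi_{m'}$ of two lifted phases.
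The non-oscillating part of $X'$ is
$\frac58(\beta_m-\tilde\beta_{m'})x^{-3/8}+o(x^{-3/8})$. Hence
$\E^{\I X}\in\mathcal K$ is possible only if $\beta_m=\tilde\beta_{m'}$.

\paragraph*{Step 2:}

Exponentials $\E^{\I X_j}$ with $X_j\in\mathcal R$, no two of which have a
ratio in $\mathcal K$, are linearly independent over $\mathcal K$. This is a
classical argument of differential algebra. Write a shortest relation as
$1+\sum_{j\ge2}k_j\E^{\I(X_j-X_1)}=0$ with non-zero $k_j\in\mathcal K$. Its
derivative is a shorter relation, so each of its terms vanishes. Then
$k_2\E^{\I(X_2-X_1)}$ is a non-zero constant, a contradiction.

The $\beta_m$ of one signal are distinct. By Step 1, its exponentials
$\E^{\I\Phi_m}$ are therefore independent over $\mathcal K$.

\paragraph*{Step 3 (injectivity):}

Let $\cH(\xi)=\cH(\tilde\xi)$. Group the exponentials of both sides into
classes with ratios in $\mathcal K$. By Step 1, each class contains at most one
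harmonic from each side. By Step 2, each class cancels separately. Since
$P_2\neq0$, there is an $m$ with
\begin{equation}
P_2\,\E^{\I\Phi_2}=x^{-|m-2|/8}\tilde P_m\,\E^{\I\tilde\Phi_m}.
\end{equation}
A non-zero trigonometric sum does not tend to zero, so $m=2$. By Step 1,
$X=\Phi_2-\tilde\Phi_2$ has a constant derivative, which vanishes because
$X'\to0$. As $X$ contains no constant monomial, $X=0$. Independence of the
monomials gives $b=\tilde b$, hence $\nu=\tilde\nu$, and then $w=\tilde w$.
Step 2 now gives $P_m=\tilde P_m$ for all $m$, so $c=\tilde c$.

\paragraph*{Step 4 (derivative):}

Suppose the derivative of $\cH$ along $(\delta c,\delta b,\delta w)$ vanishes.
By Step 2,
\begin{equation}
\delta P_m+\I P_m\,\delta\Phi_m=0\quad\text{for all }m.\label{eq:var}
\end{equation}
For $m=2$, the monomials of $\delta P_2$ have $(p,l)=(0,0)$ or $(1,0)$. The
terms of \eqref{eq:var} with $(p,l)=(5/8,0)$ thus give
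\begin{equation}
P_2\,\big[\delta b_1+\delta\nu\,{\rm Re}(\I w\E^{\I\nu x})\big]=0 .
\end{equation}
The bracket vanishes, and its constant term gives $\delta b_1=0$, hence
$\delta\nu=0$. Now $\delta P_2$ has only monomials with $(p,l)=(0,0)$, and
$P_2\,\delta\Phi_2$ has none of these. Therefore $\delta\Phi_2=0$, that is,
$\delta b=0$ and $\delta w=0$. Finally, \eqref{eq:var} gives $\delta c=0$.
\hfill$\square$

\section{Failure of expansions in the source parameters}\label{app:nogo}

We prove Theorem~\ref{thm:nogo}. Define
\begin{gather}
a_\pm=\frac{(1\pm\cos\vartheta)^2}{4},\quad
A_\pm=\frac{(1\pm\cos\iota)^2}{4D_L}\,\E^{-\I\phi_c\mp2\I\psi},\nonumber\\
U_\pm=\E^{\pm2\I\lambda}(a_+A_\pm+a_-A_\mp).\label{eq:U}
\end{gather}
Up to sign conventions, the antenna patterns satisfy
$F_{k+}+\I F_{k\times}\propto
\E^{-2\I\psi}(a_+\E^{2\I\lambda_k}+a_-\E^{-2\I\lambda_k})$ with
$\lambda_k=\lambda-2\pi k/3$. The response of detector $k$ is thus a fixed
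template times $U_+\E^{-4\pi\I k/3}+U_-\E^{4\pi\I k/3}$. Hence
$\chi^2\propto|U-U^0|^2$, where $U=(U_+,U_-)$. Almost every injection lies in
the support of $\pi$ and has $a_\pm$, $A_\pm$, and $U_\pm$ all non-zero, which
we now assume.

\paragraph*{The exact posterior:}

At fixed sky position with $\vartheta\ne\pi/2$, the map
$(D_L,\iota,\psi,\phi_c)\mapsto U$ is a local diffeomorphism for
$0<\iota<\pi$. So $(\vartheta,\lambda,U)$ has a joint density under $\pi$. For
almost every $U^0$, the conditional prior $p_\infty=\pi(\,\cdot\,|\,U=U^0)$ is
therefore carried by $\{U=U^0\}$, and its sky marginal has a density. The
posterior $p$ is the mixture of these conditionals, weighted by the density of
$U$ and a Gaussian centered at $U^0$. Apply Lebesgue's differentiation theorem
to a countable, convergence-determining family of bounded continuous test
functions. It shows that $p\to p_\infty$ weakly for almost every $U^0$.

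\paragraph*{Zeros of $\tilde T_n$:}

On $\{U=U^0\}$, inversion of \eqref{eq:U} gives
\begin{equation}
A_\pm=\frac{a_+U^0_\pm\E^{\mp2\I\lambda}-a_-U^0_\mp\E^{\pm2\I\lambda}}
{a_+^2-a_-^2}.
\end{equation}
For all but finitely many $\vartheta$, the denominator is non-zero and the two
terms in each numerator have different moduli. Fix such a $\vartheta$. Then
$A_\pm$ never vanishes, and its argument changes by $2\pi\varepsilon_\pm$, with
$\varepsilon_\pm\in\{1,-1\}$, when $\lambda$ increases by $\pi$.

With the angles unwrapped, the solutions form countably many analytic curves
$\Theta(\lambda)$, $\lambda\in\mathbb R$. They satisfy
$\Theta(\lambda+\pi)=\Theta(\lambda)+e$, where the constant vector $e$ has
components only along $\lambda$, $\psi$, and $\phi_c$.

Suppose $\tilde T_n$ vanished identically on one of these curves. The
polynomial $j\mapsto\tilde T_n(\Theta(0)+je)$ would vanish at all integers. Its
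coefficient of $j^n$ would then give $\partial_e^nU(\Theta_0)=0$. However,
$\partial_e$ multiplies the term of $U_\pm$ that contains $A_\varsigma$ by
$2\pi\I(\varepsilon_\varsigma\pm1)$. If $\varepsilon_+=\varepsilon_-=\pm1$,
then $\partial_e^nU_\pm=(\pm4\pi\I)^nU_\pm\ne0$. If
$\varepsilon_+\ne\varepsilon_-$, exactly one term of $U_+$ survives, and it is
non-zero. Both cases are contradictions.

By analyticity, $\tilde T_n$ has only countably many zeros on each curve. By
Fubini's theorem, its zeros on $\{U=U^0\}$ project to a null set of the sky.
Hence $p_\infty(\tilde T_n=0)=0$.

\paragraph*{Conclusion:}

Let $E_\eta$ be the open set on which $\|\tilde T_n\|>\eta$, with the norm
taken at a fixed reference PSD. Since $\tilde T_n(\Theta_0)=0$, the set
$\{\|\tilde T_n\|<\eta/2\}$ has positive prior mass. Thus $q_n(E_\eta)\to0$ as
the PSD is scaled to zero. Weak convergence gives
$\liminf p(E_\eta)\ge p_\infty(E_\eta)$, and the right side tends to one as
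$\eta\to0$. Therefore $\TV(p,q_n)\to1$. \hfill$\square$

\end{document}
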